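\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\sfd}{\mathsf d}
\newcommand{\ee}{{\rm e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\Geo}{{\rm Geo}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\LIP}{\mathrm{LIP}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
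\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{A direct proof of the representation formulas\\ for the Laplacian of distance functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Cavalletti--Mondino formulas for the Laplacian of signed distance functions and of $1$-Lipschitz functions. It covers both essentially non-branching $\MCP(K,N)$ spaces and arbitrary complete Riemannian manifolds. The proof starts from the definitions and includes the disintegration along transport rays.

Voronoi cells with generic weights extend measure contraction from points to compact sets, and this replaces the theory of optimal maps. A pointwise inequality for slopes replaces test plans. A single estimate on an interval then yields all the formulas.
\end{abstract}

\tableofcontents

\section{Introduction}

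On a complete $N$-dimensional Riemannian manifold with $\Ric_g\geq Kg$, the distance $\sfd_p$ from a point satisfies, wherever it is smooth,
\begin{equation}\label{eq:classical}
\Delta \sfd_p\leq H_K(\sfd_p).
\end{equation}
Here $H_K(\theta)$ is the mean curvature of a sphere of radius $\theta$ in the model space; for instance $H_{N-1}=(N-1)\cot$. Calabi \cite{Calabi} and Cheeger--Gromoll \cite{ChGr} showed that weak forms of \eqref{eq:classical} persist across the cut locus. Mantegazza--Mascellani--Uraltsev \cite{MMU} computed the contribution of the cut locus, and Gigli \cite{Gigli15} proved the comparison in metric measure spaces.

Cavalletti and Mondino \cite{CM20} replaced the inequality by an identity. It holds in every essentially non-branching (e.n.b.) space with the measure contraction property $\MCP(K,N)$. The purpose of this paper is to prove their result in a simpler way.

\medskip

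We first fix the notation; details are in Section \ref{S:rays}. A $1$-Lipschitz function $u$ decreases with unit speed along certain maximal geodesics. These cover the \emph{transport set} $\T_u$, which splits, up to a null set, into \emph{rays} $X_\alpha$, $\alpha\in Q$. The reference measure splits accordingly:
\begin{equation}\label{eq:dis}
\mm\llcorner_{\T_u}=\int_Q\mm_\alpha\,\qq(d\alpha),\qquad \mm_\alpha=h_\alpha\,\cH^1\llcorner_{X_\alpha}.
\end{equation}
As in \cite[Theorem 3.4]{CM20}, the normalization is such that $\qq(Q)=1$ and $\sup_\alpha\mm_\alpha(W)<\infty$ for every bounded $W$. Rays are oriented so that $u$ decreases, and a prime denotes the derivative in this direction. The ray $X_\alpha$ has length $|X_\alpha|\in(0,\infty]$, initial point $a_\alpha$ and final point $b_\alpha$. If an endpoint does not exist, its Dirac mass is omitted and the distance from it is $+\infty$.

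In each representation formula below, part of the claim is that both terms have locally finite total variation. The first term, denoted by $[\,\cdot\,]_{reg}$, is absolutely continuous with respect to $\mm$, and the second is singular. The model case is the following.

\begin{theorem}\label{T:point}
Let $(M,g)$ be a complete Riemannian manifold of dimension $N\geq2$, let $p\in M$ and $u=\sfd_p$. Then, as distributions on $M$,
\begin{equation}\label{eq:point}
\Delta\sfd_p=-(\log h_\alpha)'\,\mm-\int_Q h_\alpha\,\delta_{a_\alpha}\,\qq(d\alpha).
\end{equation}
If $\Ric_g\geq Kg$, then
\begin{equation}\label{eq:pointbounds}
\Delta\sfd_p\leq H_K(\sfd_p)\,\mm,\qquad [\Delta\sfd_p]_{reg}\geq-H_K(\sfd_{a_\alpha})\,\mm.
\end{equation}
\end{theorem}

In the next two theorems $(X,\sfd,\mm)$ is \emph{either} an e.n.b.\ $\MCP(K,N)$ space with $K\in\R$ and $N\in(1,\infty)$, \emph{or} a complete Riemannian manifold of dimension $N\geq2$ with no curvature assumption. The Laplacian $\mathbf\Delta$ may be multivalued; see Definition \ref{D:Lap}.

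Given a continuous $v:X\to\R$ with a zero, the \emph{signed distance function} is $d_v:=\sgn(v)\,\sfd(\cdot,\{v=0\})$. On a ray of $d_v$ we set
\[
(\rho_{in},\rho_{out}):=(\sfd_{b_\alpha},\sfd_{a_\alpha})\ \text{ where }v>0,\qquad
(\rho_{in},\rho_{out}):=(\sfd_{a_\alpha},\sfd_{b_\alpha})\ \text{ where }v<0.
\]

\begin{theorem}\label{T:signed}
Let $u=d_v$. Then $d_v^2\in D(\mathbf\Delta,X)$, and $\mathbf\Delta d_v^2$ contains
\begin{equation}\label{eq:signed}
\Delta d_v^2=2\big(1-d_v(\log h_\alpha)'\big)\,\mm\llcorner_{\{v\neq0\}}-2\int_Q h_\alpha d_v\,[\delta_{a_\alpha}-\delta_{b_\alpha}]\,\qq(d\alpha).
\end{equation}
The singular part is non-positive. Under $\MCP(K,N)$, on $\{v\neq0\}$ one has
\begin{equation}\label{eq:signedbounds}
\Delta d_v^2\leq2\big(1+|d_v|H_K(\rho_{in})\big)\mm,\qquad
[\Delta d_v^2]_{reg}\geq2\big(1-|d_v|H_K(\rho_{out})\big)\mm,
\end{equation}
and the upper bound defines a signed Radon measure on $X$.
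\end{theorem}

\begin{theorem}\label{T:Lip}
Let $u:X\to\R$ be $1$-Lipschitz with $\int_Q|X_\alpha|^{-1}\,\qq(d\alpha)<\infty$, and let $U\subset X$ be open with $\mm(U\setminus\T_u)=0$. Then $u\in D(\mathbf\Delta,U)$, and $\mathbf\Delta u\llcorner_U$ contains the restriction to $U$ of
\begin{equation}\label{eq:Lip}
-(\log h_\alpha)'\,\mm\llcorner_{\T_u}-\int_Q h_\alpha\,[\delta_{a_\alpha}-\delta_{b_\alpha}]\,\qq(d\alpha).
\end{equation}
Under $\MCP(K,N)$, for every $1$-Lipschitz $u$ one has
\begin{equation}\label{eq:logbounds}
-H_K(\sfd_{b_\alpha})\leq(\log h_\alpha)'\leq H_K(\sfd_{a_\alpha})\qquad\mm\text{-a.e.\ on }\T_u.
\end{equation}
\end{theorem}

These are Theorems 1.1, 1.3, 4.8, 4.14 and Corollary 4.10 of \cite{CM20}; see Remark \ref{R:reading} for two points in the reading of those statements. The formulas for $d_v$, $|d_v|$ and $\sfd_p$ in non-smooth spaces are in Corollary \ref{C:dv}. We do not revisit the applications in Part II of \cite{CM20}.

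\medskip

The proof in \cite{CM20} has two layers. The first is the disintegration \eqref{eq:dis}. It combines four earlier results: existence and uniqueness of optimal maps \cite{CM17}, negligibility of branching points \cite{Cav14}, localization of $\MCP$ \cite{BC13}, and maximality of almost every ray \cite[Theorem 7.10]{CMi21}. The second layer passes from \eqref{eq:dis} to the Laplacian. It uses test plans and the calculus of \cite{AGS,Gigli15}, and it treats $u$ and $d_v^2$ by separate arguments, the latter involving maximal diameter rigidity. The Lorentzian versions of the formula \cite{Braun} and of the disintegration \cite{Akdemir} follow the same general scheme.

None of these results is used here. Their role is taken by four observations.
\begin{enumerate}
\item Measure contraction towards points implies measure contraction towards compact sets, with no assumption on branching (Proposition \ref{P:contraction}). Indeed, Voronoi cells with generic additive weights are disjoint, star-shaped, and cover almost all of $X$.
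\item In an e.n.b.\ space it follows that the bisector of two disjoint compact sets is negligible (Proposition \ref{P:bisector}). Countably many bisectors cover all the branching points of $u$. Contraction towards the level sets of $u$ then controls $\mm_\alpha$ on the whole of $X_\alpha$.
\item The inequalities defining $\mathbf\Delta$ hold pointwise, because a slope dominates a directional derivative (Proposition \ref{P:parts}).
\item A single weighted estimate, \eqref{eq:weighted}, gives local finiteness of all the Laplacians, whatever the sign of $K$.
\end{enumerate}
Beyond basic measure theory and compactness, we need only the disintegration of probability measures on Polish spaces, Lebesgue's differentiation theorem on $\R$ and, for manifolds, Bishop's comparison theorem.

Several of the ideas have a history. Integration by parts along rays is the strategy of \cite{CM20}, and it appears in the language of currents in \cite{BC13}. Approximating a target by finitely many points is a known device \cite{FJ,Car,BC13,CH,CM17}, and weighted Voronoi cells are classical \cite{Aur}. What we add is the generic choice of weights, which makes the pieces disjoint before any uniqueness is known. Quadratic optimal transport along rays is used in \cite{Cav14}. Proposition \ref{P:bisector} adapts the short-time overlap argument of Gigli \cite{Gigli12} and the gluing of geodesics of Rajala--Sturm \cite{RS}; both also underlie \cite{CM17,Kell}. The third observation is a pointwise form of \cite[Lemma 4.5]{AGS} and \cite[Theorem 3.10]{Gigli15}. The fourth applies, on one ray, the principle that a one-sided bound controls total variation, which \cite{Gigli15,CM20} use on the whole space.

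\section{Prerequisites}

Throughout, $(X,\sfd)$ is a proper geodesic space, $\mm$ is a non-negative Radon measure with full support, and $N\in(1,\infty)$. We fix $o\in X$ and write $B_n$ for the closed ball with centre $o$ and integer radius $n\geq1$. We also write $\sfd_S:=\sfd(\cdot,S)$.

\subsection{Essentially non-branching $\MCP(K,N)$ spaces}

Let $\Geo(X)$ be the space of constant speed minimizing geodesics $\gamma:[0,1]\to X$. Put $\ee_t(\gamma):=\gamma_t$ and $\ell(\gamma):=\sfd(\gamma_0,\gamma_1)$. A probability measure $\nu$ on $\Geo(X)$ is an \emph{optimal plan} if $(\ee_0,\ee_1)_\sharp\nu$ has finite second moments and minimizes $\int\sfd^2$ among the couplings of its marginals. By the triangle inequality for the Wasserstein distance, an optimal plan remains optimal when its geodesics are restricted to $[0,\tau]$ and reparametrized.

A subset of $\Geo(X)$ is \emph{non-branching} if any two of its elements that agree on some $[0,t]$, $t>0$, are equal. The space is \emph{essentially non-branching} \cite{RS} if every optimal plan with $(\ee_0)_\sharp\nu,(\ee_1)_\sharp\nu\ll\mm$ is concentrated on such a set.

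Let $s_K$ solve $s_K''+\frac{K}{N-1}s_K=0$ with $s_K(0)=0$ and $s_K'(0)=1$. Let $D_K$ be its first positive zero, with $D_K=\infty$ for $K\leq0$. For $\theta\in(0,D_K)$ and $t\in(0,1)$ set
\[
H_K(\theta):=(N-1)\frac{s_K'(\theta)}{s_K(\theta)},\qquad
\beta^K_t(\theta):=(1-t)\left(\frac{s_K((1-t)\theta)}{s_K(\theta)}\right)^{N-1}.
\]
Put $\beta_t^K(0):=(1-t)^N$ and $\beta_t^K(\theta):=\infty$ for $\theta\geq D_K$. Then $\beta_t^K(\theta)\in(0,\infty]$ is continuous in $(t,\theta)$; in the usual notation it is $\tau_{K,N}^{(1-t)}(\theta)^N$. The function $H_K$ is decreasing, and for $K\leq0$ we denote its limit at infinity by $H_K(\infty)$. From $x\cot x\leq1$ and $x\coth x\leq1+x$ we get
\begin{equation}\label{eq:thetaH}
\theta H_K(\theta)\leq N-1+\theta\sqrt{(N-1)K^-},\qquad K^-:=\max\{-K,0\}.
\end{equation}

\begin{definition}
Let $A$ be a bounded Borel set and $S$ a non-empty compact set. A \emph{$K$-contraction of $A$ towards $S$} is a measure $\nu$ concentrated on
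\[
G(S):=\{\gamma\in\Geo(X):\ \gamma_1\in S,\ \ell(\gamma)=\sfd_S(\gamma_0)\}
\]
such that
\begin{equation}\label{eq:contraction}
(\ee_0)_\sharp\nu=\mm\llcorner_A,\qquad(\ee_t)_\sharp\big(\beta_t^K(\ell)\,\nu\big)\leq\mm\quad\text{for all }t\in(0,1).
\end{equation}
\end{definition}

Note that \eqref{eq:contraction} implies $(\ee_t)_\sharp\nu\ll\mm$ for all $t<1$.

The condition $\MCP(K,N)$ is due to Ohta \cite{Ohta} and Sturm \cite{Sturm}. Like \cite{CM20} we use Ohta's form, and we need it only for bounded sets: \emph{every bounded Borel set has a $K$-contraction towards every point}. It forces $\mm(\{\sfd_p\geq D_K\})=0$ for every $p$, and so $\diam X\leq D_K$.

To treat manifolds at the same time, we let the constant depend on the ball.

\medskip\noindent
\textbf{Standing assumption.} \emph{The space is e.n.b., and for each $n$ there is $K_n\in\R$ such that $\diam B_n\leq D_{K_n}$ and every Borel subset of $B_n$ has a $K_n$-contraction towards every point of $B_n$.}

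\medskip

An e.n.b.\ $\MCP(K,N)$ space satisfies this with $K_n=K$. A complete connected Riemannian $N$-manifold satisfies it with any $K_n\leq0$ that bounds $\Ric_g$ from below on $B_{2n}$. Indeed, its geodesics do not branch. For $p\in B_n$, almost every $x\in B_n$ lies outside the cut locus of $p$ and is joined to $p$ by a unique $\gamma^x\in\Geo(X)$, which stays in $B_{2n}$. Bishop's theorem \cite[Section III.4]{Chavel} says that along such a geodesic the volume density in polar coordinates at $p$, divided by $s_{K_n}^{N-1}$, is non-increasing in the radius. Hence the injective map $x\mapsto\gamma^x_t$ has Jacobian at least $\beta_t^{K_n}(\sfd_p(x))$, which is \eqref{eq:contraction}. In the same way, $\Ric_g\geq Kg$ implies $\MCP(K,N)$.

\subsection{The Laplacian in metric measure spaces}

We use the definitions of \cite[Section 2.2]{CM20}, which adapt those of \cite{Gigli15}. The slope of a locally Lipschitz function $w$ is $|Dw|(x):=\limsup_{y\to x}|w(y)-w(x)|/\sfd(x,y)$. Set
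\[
D^+f(\nabla w):=\inf_{\ve>0}\frac{|D(w+\ve f)|^2-|Dw|^2}{2\ve},\qquad
D^-f(\nabla w):=\sup_{\ve<0}\frac{|D(w+\ve f)|^2-|Dw|^2}{2\ve}.
\]
For an open set $U$, let $\LIP_c(U)$ be the space of Lipschitz functions with compact support in $U$. A \emph{Radon functional} on $U$ is a linear functional on $\LIP_c(U)$ that is bounded in the uniform norm on the functions supported in any given compact set. Every difference of two non-negative Radon measures on $U$ is one.

\begin{definition}\label{D:Lap}
Let $w$ be locally Lipschitz on $U$. A Radon functional $T$ on $U$ belongs to $\mathbf\Delta w\llcorner_U$ if
\[
\int_UD^-f(\nabla w)\,\mm\leq-T(f)\leq\int_UD^+f(\nabla w)\,\mm\qquad\text{for all }f\in\LIP_c(U).
\]
If such a $T$ exists, we write $w\in D(\mathbf\Delta,U)$.
\end{definition}

On a Riemannian manifold $D^\pm f(\nabla w)=g(\nabla f,\nabla w)$ almost everywhere. There $T$ is unique and is the distributional Laplacian.

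\subsection{Measure contraction on an interval}

The next lemma contains all the one-dimensional analysis we need. The regularity of $h$ and the bound \eqref{eq:logder} are well known; see \cite{BC13} and \cite[Section 2.3]{CM20}.

\begin{lemma}\label{L:1d}
Let $J=[a,b]$ with $0<b-a\leq D_K$, and let $\mu$ be a finite non-zero measure on $J$. Assume that
\begin{equation}\label{eq:1dMCP}
\mu\big((1-t)E+tc\big)\geq\int_E\beta^K_t(|r-c|)\,\mu(dr)
\end{equation}
for all compact intervals $E\subset J$, all $c\in J$ and all $t\in(0,1)$. Then $\mu=h\cL^1$, where $h$ is absolutely continuous on $J$, and positive and locally Lipschitz on $(a,b)$. For every $c\in J$,
\begin{equation}\label{eq:logder}
\sgn(r-c)\,(\log h)'(r)\leq H_K(|r-c|)
\end{equation}
at each differentiability point $r\in(a,b)\setminus\{c\}$, and
\begin{equation}\label{eq:weighted}
\int_J|r-c|\,|h'(r)|\,dr+(c-a)h(a)+(b-c)h(b)\leq C\int_Jh\,dr,
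\end{equation}
where $C:=2N-1+2(b-a)\sqrt{(N-1)K^-}$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} For \emph{every} $r\in J$ define $h(r):=\limsup_{\ve\downarrow0}\mu([r-\ve,r+\ve])/(2\ve)$. Taking $E=J\cap[r-\ve,r+\ve]$ in \eqref{eq:1dMCP} and letting $\ve\downarrow0$ gives
\begin{equation}\label{eq:monotone}
\frac{h(y)}{s_K(|y-c|)^{N-1}}\geq\frac{h(r)}{s_K(|r-c|)^{N-1}}
\end{equation}
whenever $r,c\in J$, $|r-c|<D_K$, and $y$ lies strictly between $r$ and $c$.

By Lebesgue's theorem \cite[Theorems 7.14, 7.15]{Rudin}, $h$ is finite $\cL^1$-a.e., it is the density of the absolutely continuous part of $\mu$, and the singular part is concentrated on $\{h=\infty\}$. By \eqref{eq:monotone}, $h$ is then finite everywhere. Hence $\mu=h\cL^1$.

For $a<x<y<b$, the choices $c=b$ and $c=a$ give
\[
\left(\frac{s_K(b-y)}{s_K(b-x)}\right)^{N-1}h(x)\leq h(y)\leq\left(\frac{s_K(y-a)}{s_K(x-a)}\right)^{N-1}h(x).
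\]
So $h$ is positive and locally Lipschitz on $(a,b)$, and \eqref{eq:logder} follows by differentiating \eqref{eq:monotone} at $y=r$. If $c$ is the midpoint of $J$, the locally Lipschitz function $h/s_K(|\cdot-c|)^{N-1}$ is monotone and bounded near each endpoint. Therefore $h$ is absolutely continuous on $J$, once $h(a)$ and $h(b)$ are redefined as limits.

\textbf{Step 2.} Let $z(r):=(r-c)h'(r)$. By \eqref{eq:logder} and \eqref{eq:thetaH} we have $2z^+\leq(C-1)h$. Integration by parts gives
\[
(c-a)h(a)+(b-c)h(b)=\int_J(z+h)\,dr.
\]
Thus the left-hand side of \eqref{eq:weighted} equals $\int_J(|z|+z+h)\,dr=\int_J(2z^++h)\,dr\leq C\int_Jh\,dr$.
\end{proof}

\section{Transport rays and disintegration}\label{S:rays}

\subsection{Contraction towards a compact set}

The first step does not use essential non-branching.

\begin{proposition}\label{P:contraction}
Every Borel set $A\subset B_n$ has a $K_n$-contraction towards every non-empty compact set $S\subset B_n$.
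\end{proposition}

\begin{proof}
Fix $\ve>0$ and an $\ve$-dense set $\{p_1,\dots,p_k\}\subset S$. Each function $\sfd_{p_i}-\sfd_{p_j}$ has at most countably many level sets of positive measure. We can therefore choose $w_1,\dots,w_k\in(0,\ve)$, one after another, so that $\mm(\{\sfd_{p_i}+w_i=\sfd_{p_j}+w_j\})=0$ for $i\neq j$. The cells
\[
V_i:=\{\sfd_{p_i}+w_i<\sfd_{p_j}+w_j\ \text{ for all }j\neq i\}
\]
are disjoint and cover $X$ up to a null set. A geodesic from a point of $V_i$ to $p_i$ stays in $V_i$, because along it $\sfd_{p_i}$ decreases at least as fast as any $\sfd_{p_j}$.

Let $\nu_i$ be a $K_n$-contraction of $A\cap V_i$ towards $p_i$. Since its geodesics stay in $V_i$,
\[
(\ee_t)_\sharp\big(\beta_t^{K_n}(\ell)\,\nu_i\big)\leq\mm\llcorner_{V_i}.
\]
Hence $\nu^\ve:=\sum_i\nu_i$ satisfies \eqref{eq:contraction}. It has mass $\mm(A)$ and is concentrated on
\[
\{\gamma\in\Geo(X):\ \gamma_0\in B_n,\ \gamma_1\in S,\ \ell(\gamma)\leq\sfd_S(\gamma_0)+2\ve\}.
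\]
These sets are compact by the Arzel\`a--Ascoli theorem, and they decrease to a subset of $G(S)$ as $\ve\downarrow0$. So along a sequence $\ve\downarrow0$ the measures $\nu^\ve$ converge weakly to some $\nu$ concentrated on $G(S)$, with $(\ee_0)_\sharp\nu=\mm\llcorner_A$. The inequality in \eqref{eq:contraction} passes to the limit, because $\gamma\mapsto\psi(\gamma_t)\beta^{K_n}_t(\ell(\gamma))$ is non-negative and lower semicontinuous for every $0\leq\psi\in C_c(X)$.
\end{proof}

\subsection{Bisectors and branching points}

The next proof is the only place where essential non-branching enters.

\begin{proposition}\label{P:bisector}
If $S_1,S_2$ are disjoint non-empty compact sets, then $\mm(\{\sfd_{S_1}=\sfd_{S_2}\})=0$.
\end{proposition}

\begin{proof}
Otherwise $\{\sfd_{S_1}=\sfd_{S_2}\}$ contains a compact set $A$ with $\mm(A)>0$. Take $n$ with $A\cup S_1\cup S_2\subset B_n$, and let $\nu_i$ be a $K_n$-contraction of $A$ towards $S_i$.

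\textbf{Step 1.} \emph{Some geodesics are in $A$ at a positive time.} For $t\leq1/2$ and $\theta\leq2n$, the coefficient $\beta_t^{K_n}(\theta)$ is bounded below by some $\kappa>0$. By \eqref{eq:contraction},
\[
\kappa\,\nu_1(\{\gamma_t\notin A\})\leq\mm(\{0<\sfd_A\leq2nt\})\longrightarrow0\qquad\text{as }t\downarrow0.
\]
We may thus fix $t\in(0,1)$ with $\nu_1(\{\gamma_t\in A\})>0$.

\textbf{Step 2.} \emph{These geodesics can be diverted to $S_2$.} Disintegrate $\nu_2=\int_A\nu_2^x\,\mm(dx)$ with respect to $\ee_0$. Let $\gamma$ be a random geodesic whose law is $\nu_1$ conditioned on $\{\gamma_t\in A\}$. Given $\gamma$, let $\eta$ have law $\nu_2^{\gamma_t}$. The law of $\gamma_t$ is absolutely continuous with respect to $\mm\llcorner_A$. So $\eta$ is well defined, and its law is absolutely continuous with respect to $\nu_2$. Set
\[
\tilde\gamma_r:=\gamma_r\quad\text{for }r\leq t,\qquad\tilde\gamma_r:=\eta_{(r-t)/(1-t)}\quad\text{for }r\geq t.
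\]
Since $\gamma_t\in A$ and $\gamma\in G(S_1)$,
\[
\ell(\eta)=\sfd_{S_2}(\gamma_t)=\sfd_{S_1}(\gamma_t)=(1-t)\ell(\gamma).
\]
Thus $\tilde\gamma$ ends in $S_2$ and has constant speed $\ell(\gamma)=\sfd_{S_1}(\gamma_0)=\sfd_{S_2}(\gamma_0)$. It follows that $\tilde\gamma$ is a geodesic, and that both $\gamma$ and $\tilde\gamma$ belong to $G(S)$, where $S:=S_1\cup S_2$.

\textbf{Step 3.} \emph{Conclusion.} The average of the laws of $\gamma$ and $\tilde\gamma$ is an optimal plan: its second marginal is concentrated on $S$, and it sends each point to a nearest point of $S$. Choose $\tau\in(t,1)$ with $4n(1-\tau)<\sfd(S_1,S_2)$, so that $\gamma_\tau\neq\tilde\gamma_\tau$ almost surely. The restriction of the plan to $[0,\tau]$ is optimal. Both its marginals are absolutely continuous, by \eqref{eq:contraction} for $\nu_1$ and $\nu_2$. It is therefore concentrated on a non-branching set, which almost surely contains the restrictions of both $\gamma$ and $\tilde\gamma$. But these agree on $[0,t]$ and differ at $\tau$, a contradiction.
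\end{proof}

From now on $u:X\to\R$ is $1$-Lipschitz. Define
\begin{gather*}
R(x):=\{y\in X:\ |u(x)-u(y)|=\sfd(x,y)\},\qquad\T_u:=\{x:\ R(x)\neq\{x\}\},\\
\cA_u:=\{x:\ u\text{ is not injective on }R(x)\},\qquad\T_u^{nb}:=\T_u\setminus\cA_u.
\end{gather*}
The relation $y\in R(x)$ is closed and symmetric. The sets $\T_u$ and $\cA_u$ are projections of $\sigma$-compact sets, hence are $\sigma$-compact. Every geodesic from $x$ to a point of $R(x)$ lies in $R(x)$, and $u$ is affine along it.

\begin{lemma}\label{L:rays}
If $x\notin\cA_u$, then $u$ maps $R(x)$ isometrically onto a closed interval, and $R(y)=R(x)$ for every $y\in R(x)\setminus\cA_u$. Moreover $\mm(\cA_u)=0$.
\end{lemma}

\begin{proof}
Let $x\notin\cA_u$ and $y,z\in R(x)$. If $u(x)$ lies between $u(y)$ and $u(z)$, then
\[
\sfd(y,z)\leq\sfd(y,x)+\sfd(x,z)=|u(y)-u(z)|.
\]
Otherwise we may assume that $u(z)$ lies between $u(x)$ and $u(y)$. By injectivity, $z$ then lies on a geodesic from $x$ to $y$. In both cases $\sfd(y,z)=|u(y)-u(z)|$. So $u$ is an isometry on $R(x)$, and the image is a closed interval because $R(x)$ is connected and complete. We have also shown that $R(x)\subset R(y)$. If $y\notin\cA_u$, the reverse inclusion follows by symmetry.

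Now let $x\in\cA_u$, and take distinct $y,z\in R(x)$ with $u(y)=u(z)=c$. Necessarily $c\neq u(x)$. Moving both points slightly towards $x$ along geodesics, we may assume that $c$ is rational. From a fixed countable base of balls, choose two with disjoint closures $W_1\ni y$ and $W_2\ni z$. The compact sets $S_i:=W_i\cap\{u=c\}$ satisfy
\[
\sfd_{S_1}(x)=|u(x)-c|=\sfd_{S_2}(x).
\]
Hence $\cA_u$ is covered by countably many of the null sets of Proposition \ref{P:bisector}.
\end{proof}

The \emph{rays} of $u$ are the sets $R(x)$ with $x\in\T_u^{nb}$. The initial and final points of a ray are those where $u$ is largest and smallest, when they exist.

\subsection{Localization of the measure contraction property}

We assume $\mm(\T_u)>0$, since otherwise there is nothing to prove. Fix a dense sequence $(p_k)$ in $X$ and label the rays by
\[
\QQ:\T_u^{nb}\to\R^\N,\qquad\QQ(x):=\big(\sfd(p_k,R(x))\big)_{k\in\N}.
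\]
Each coordinate is lower semicontinuous, because the relation $R$ is closed and $X$ is proper. So $\QQ$ is Borel, and $\QQ(x)=\QQ(y)$ exactly when $R(x)=R(y)$.

Let $\omega:X\to(0,\infty)$ be any Borel function that is bounded away from zero on bounded sets and satisfies $\int_{\T_u}\omega\,\mm=1$. Put $\qq:=\QQ_\sharp(\omega\,\mm\llcorner_{\T_u^{nb}})$. The Disintegration Theorem \cite[Section 452]{Fremlin} writes $\omega\,\mm\llcorner_{\T_u^{nb}}$ as the $\qq$-integral of a Borel family of probability measures concentrated on the fibres $\QQ^{-1}(\alpha)$. Here $\alpha$ ranges in a Borel set $Q\subset\R^\N$ of full measure. Dividing these measures by $\omega$ and using $\mm(\cA_u)=0$, we obtain non-zero measures $\mm_\alpha$ with
\begin{equation}\label{eq:dis2}
\mm\llcorner_{\T_u}=\int_Q\mm_\alpha\,\qq(d\alpha),\qquad\sup_{\alpha\in Q}\mm_\alpha(B_n)<\infty\quad\text{for all }n.
\end{equation}

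Let $X_\alpha$ be the ray with label $\alpha$. We parametrize it by the isometry $g_\alpha:I_\alpha\to X_\alpha$ with $u(g_\alpha(r))=-r$, where $I_\alpha\subset\R$ is a closed interval. We identify functions on $X_\alpha$ with functions on $I_\alpha$, and we put $\mu_\alpha:=(-u)_\sharp\mm_\alpha$. This is a locally finite measure on $\R$, concentrated on $I_\alpha$.

\begin{theorem}\label{T:localization}
For $\qq$-a.e.\ $\alpha$ one has $\mm_\alpha=h_\alpha\cH^1\llcorner_{X_\alpha}$. Moreover, $h_\alpha$ satisfies the conclusions of Lemma \ref{L:1d} with $K=K_n$ on every non-degenerate compact interval $J\subset I_\alpha$ such that $g_\alpha(J)\subset B_n$.
\end{theorem}

\begin{proof}
Fix $n$, a number $t\in(0,1)$, a compact interval $E$, and $c\in\R$ such that $S:=B_n\cap\{u=-c\}$ is non-empty. Let $\nu$ be a $K_n$-contraction towards $S$ of
\[
A:=\{x\in\T_u^{nb}\cap B_n:\ \sfd_S(x)=|u(x)+c|\}.
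\]
For $\nu$-a.e.\ $\gamma$ we have $\gamma_1\in R(\gamma_0)$. Hence $\gamma_t\in R(\gamma_0)$ and $-u(\gamma_t)=-(1-t)u(\gamma_0)+tc$. Also $\gamma_t\notin\cA_u$ for $\nu$-a.e.\ $\gamma$, since $(\ee_t)_\sharp\nu\ll\mm$. Lemma \ref{L:rays} then gives $\gamma_t\in\T_u^{nb}$ and $\QQ(\gamma_t)=\QQ(\gamma_0)$.

For a Borel set $Q'\subset Q$, evaluate \eqref{eq:contraction} on $\QQ^{-1}(Q')\cap\{-u\in(1-t)E+tc\}$. This yields
\[
\int_{Q'}\mu_\alpha\big((1-t)E+tc\big)\,\qq(d\alpha)\geq\int_{Q'}\int_{A\cap\{-u\in E\}}\beta_t^{K_n}(|u+c|)\,\mm_\alpha\,\qq(d\alpha).
\]
As $Q'$ is arbitrary, the inequality holds between the integrands for $\qq$-a.e.\ $\alpha$. We can take the same null set for all $n$, all rational $t$ and $c$, and all $E$ with rational endpoints.

Fix $\alpha$ outside this null set, and let $J$ be as in the statement. If $c\in J$, then $g_\alpha(c)\in S$, so $A$ contains $\mm_\alpha$-almost all of $g_\alpha(J)$. Therefore, for rational data with $c\in J$,
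\[
\mu_\alpha\big((1-t)E+tc\big)\geq\int_{E\cap J}\beta_t^{K_n}(|r-c|)\,\mu_\alpha(dr).
\]
Approximate arbitrary $t\in(0,1)$, $c\in J$ and $E\subset J$ by rational data, the interval $E$ from outside. The left-hand side is upper semicontinuous along the approximation, and Fatou's lemma applies on the right. So $\mu_\alpha\llcorner_J$ satisfies \eqref{eq:1dMCP}.

Now apply Lemma \ref{L:1d} to intervals of positive measure exhausting $I_\alpha$. It shows that $\mu_\alpha$ has a continuous density $h_\alpha$ on $I_\alpha$, positive in the interior. In particular $\mu_\alpha(J)>0$ for every $J$ as in the statement, and the lemma applies to each of them.
\end{proof}

\begin{remark}[Measurability]
One has $g_\alpha(r)=x$ if and only if $u(x)=-r$ and $\alpha_k\leq\sfd(p_k,x)$ for all $k$. So $(\alpha,r)\mapsto g_\alpha(r)$ has closed graph in $Q\times\R\times X$. Since $X$ is $\sigma$-compact, this map and its domain are Borel. The function $h_\alpha(r)$ is a limit of averages of $\mu_\alpha$, so it is Borel in $(\alpha,r)$. Endpoints, endpoint values and derivatives along rays are then limits of Borel functions. Setting $\alpha=\QQ(x)$ and $r=-u(x)$, we regard $(\log h_\alpha)'$, and $f'$ for locally Lipschitz $f$, as Borel functions defined $\mm$-a.e.\ on $\T_u$.
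\end{remark}

\begin{remark}[Endpoints]\label{R:endpoints}
Rays cannot be prolonged. Indeed, let $a$ be the initial point of the ray $R(x)$, and suppose that $y\in R(a)$ and $u(y)>u(a)$. Then $u(y)-u(x)=\sfd(y,a)+\sfd(a,x)$, so $y\in R(x)$, which is absurd. Final points are treated in the same way. Thus all endpoints lie in the Borel set
\[
\{z\in\T_u:\ u(z)\text{ is the maximum or the minimum of }u\text{ on }R(z)\}.
\]
This set contains no interior point of a ray, so it is $\mm$-negligible by Theorem \ref{T:localization}. Hence the endpoint terms in our formulas are singular with respect to $\mm$.
\end{remark}

\begin{remark}[Comparison with \cite{CM20}]
By Lemma \ref{L:rays}, $\cA_u$ is the branching set $A_+\cup A_-$ of \cite{CM20}, and the rays used there are the fibres $\QQ^{-1}(\alpha)$. Since $h_\alpha>0$ in the interior, almost every fibre is dense in $X_\alpha$, so it has the same length and endpoints. The weight $\omega$ ranges over the same class as in \cite[Lemma 3.3]{CM20}. By uniqueness of disintegrations, \eqref{eq:dis2} is the disintegration of \cite{CM20}, up to the labelling of the rays.
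\end{remark}

\section{Representation formulas for the Laplacian}

\subsection{Integration by parts along the rays}

For $\qq$-a.e.\ $\alpha$ define
\[
\sigma_\alpha:=-h_\alpha'\,\cH^1\llcorner_{X_\alpha}-h_\alpha\,[\delta_{a_\alpha}-\delta_{b_\alpha}].
\]
Its total variation is $|\sigma_\alpha|=|h_\alpha'|\,\cH^1\llcorner_{X_\alpha}+h_\alpha[\delta_{a_\alpha}+\delta_{b_\alpha}]$. Since $h_\alpha$ is absolutely continuous on compact subintervals of $I_\alpha$,
\begin{equation}\label{eq:parts}
\int f'\,\mm_\alpha=\int f\,\sigma_\alpha\qquad\text{for all }f\in\LIP_c(X).
\end{equation}
All the formulas are instances of the following one.

\begin{proposition}\label{P:parts}
Let $U\subset X$ be open and let $\f$ be of class $C^2$ on an open set containing $u(U)$. Assume that $\f'(u)=0$ holds $\mm$-a.e.\ on $U\setminus\T_u$, and that
\begin{equation}\label{eq:finite}
\int_Q\int_W|\f'(u)|\,|\sigma_\alpha|\,\qq(d\alpha)<\infty\qquad\text{for every compact }W\subset U.
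\end{equation}
Then $\mathbf\Delta(\f\circ u)\llcorner_U$ contains
\[
T:=\f''(u)\,\mm\llcorner_{\T_u\cap U}+\int_Q\f'(u)\,\sigma_\alpha\llcorner_U\,\qq(d\alpha).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:finite}, the regular and singular parts of $T$ are differences of non-negative Radon measures on $U$. Let $w:=\f\circ u$ and $f\in\LIP_c(U)$. Note that $|Dw|\leq|\f'(u)|$ on $U$.

Almost every $x\in\T_u\cap U$ is an interior point of its ray at which $f'$ exists. At such a point $w'=-\f'(u)$. A slope dominates the derivative along a unit speed geodesic, so for every $\ve\in\R$
\[
|D(w+\ve f)|^2-|Dw|^2\geq(w'+\ve f')^2-(w')^2\geq2\ve\,w'f'.
\]
Dividing by $2\ve$, for $\ve$ of each sign, gives
\[
D^-f(\nabla w)\leq w'f'\leq D^+f(\nabla w).
\]
Almost everywhere on $U\setminus\T_u$ we have $|Dw|=0$, so there the same inequalities hold with $0$ in place of $w'f'$.

It remains to check that $-\int_{\T_u\cap U}w'f'\,\mm=T(f)$. Along each ray
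\[
-w'f'=\big(\f'(u)f\big)'+\f''(u)f.
\]
Integrate against $\mm_\alpha$, apply \eqref{eq:parts} to $\f'(u)f\in\LIP_c(U)$, and integrate in $\alpha$.
\end{proof}

Condition \eqref{eq:finite} will follow from \eqref{eq:weighted}, through the choice of the point $c$.

\begin{lemma}\label{L:mass}
For every $n\geq|u(o)|$ there is $C_n<\infty$ such that, for $\qq$-a.e.\ $\alpha$,
\begin{align}
|\sigma_\alpha|(B_n)&\leq C_n\big(1+|X_\alpha|^{-1}\big)\,\mm_\alpha(B_{3n}),\label{eq:mass1}\\
\int_{B_n}|u|\,|\sigma_\alpha|&\leq C_n\,\mm_\alpha(B_{3n})\qquad\text{if $u$ has a zero on }X_\alpha.\label{eq:mass2}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $g_\alpha(r_0)\in B_n$ for some $r_0$. Let $J=[a,b]:=I_\alpha\cap[r_0-2n,r_0+2n]$. Then
\[
X_\alpha\cap B_n\subset g_\alpha(J)\subset B_{3n},\qquad\min\{1,|X_\alpha|\}\leq b-a\leq4n.
\]
An endpoint of $X_\alpha$ that lies in $B_n$ corresponds to an endpoint of $J$. So \eqref{eq:weighted} gives
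\[
\int_{B_n}|u+c|\,|\sigma_\alpha|\leq C\,\mm_\alpha(B_{3n})\qquad\text{for all }c\in J,
\]
with $C$ depending only on $n$, $N$ and $K_{3n}$. For \eqref{eq:mass1}, add the cases $c=a$ and $c=b$, and use $|u+a|+|u+b|\geq b-a$. For \eqref{eq:mass2}, take $c=0$. This point lies in $J$, because $0\in I_\alpha$ and $|r_0|\leq|u(o)|+n\leq2n$.
\end{proof}

\subsection{The Laplacian of a $1$-Lipschitz function}

\begin{proof}[Proof of Theorem \ref{T:Lip}]
By \eqref{eq:mass1}, \eqref{eq:dis2} and the assumption on $|X_\alpha|$, we have $\int_Q|\sigma_\alpha|(B_n)\,\qq(d\alpha)<\infty$ for all $n$. Proposition \ref{P:parts} with $\f(r)=r$ gives \eqref{eq:Lip}.

Under $\MCP(K,N)$ all the $K_n$ equal $K$. So, for any $1$-Lipschitz $u$, the density $h_\alpha$ satisfies \eqref{eq:logder} for every $c\in I_\alpha$. Letting $c$ tend to either end of $I_\alpha$ gives \eqref{eq:logbounds} at every interior differentiability point of $h_\alpha$.
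\end{proof}

\begin{proof}[Proof of Theorem \ref{T:point}]
Here $\T_u=M$ and $b_\alpha=p$. Rays cannot be prolonged, so $|X_\alpha|$ is at least the injectivity radius at $p$. Theorem \ref{T:Lip} therefore applies with $U=M$. It gives \eqref{eq:point} with an additional atom at $p$. By Fatou's lemma and $N\geq2$, the mass of this atom is
\[
\int_Qh_\alpha(p)\,\qq(d\alpha)\leq\liminf_{r\downarrow0}\frac{\mm(\{\sfd_p\leq r\})}{r}=0.
\]
The bounds \eqref{eq:pointbounds} follow from \eqref{eq:logbounds} and the sign of the singular part.
\end{proof}

\subsection{The Laplacian of a signed distance function}

\begin{proof}[Proof of Theorem \ref{T:signed}]
The function $u=d_v$ is $1$-Lipschitz, because a geodesic between points where $v$ has opposite signs meets $\{v=0\}$. For every $x$, the set $R(x)$ contains the points of $\{v=0\}$ nearest to $x$. Hence $\{v\neq0\}\subset\T_u$, and $u$ has exactly one zero on each ray. In particular
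\[
\mm\llcorner_{\T_u}=\mm\llcorner_{\{v\neq0\}},\qquad d_v(a_\alpha)\geq0\geq d_v(b_\alpha),\qquad\rho_{in}\geq|d_v|.
\]
Integrating \eqref{eq:mass2} gives, for all large $n$,
\begin{equation}\label{eq:dvfinite}
\int_Q\int_{B_n}|d_v|\,|\sigma_\alpha|\,\qq(d\alpha)\leq C_n\,\mm(B_{3n})<\infty.
\end{equation}
Proposition \ref{P:parts} with $U=X$ and $\f(r)=r^2$ now yields \eqref{eq:signed}. The singular part is non-positive, by the signs of $d_v$ at the endpoints. So \eqref{eq:signedbounds} follows from \eqref{eq:logbounds}.

Finally, almost everywhere on $\{v\neq0\}$,
\[
1-d_v(\log h_\alpha)'\leq1+|d_v|H_K(\rho_{in})\leq N+|d_v|\sqrt{(N-1)K^-},
\]
where the second inequality uses the monotonicity of $H_K$ and \eqref{eq:thetaH}. The outer terms are integrable on bounded sets, hence so is the middle one. It is non-negative if $K\leq0$, and $X$ is compact if $K>0$. In both cases it is the density of a signed Radon measure.
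\end{proof}

\begin{corollary}\label{C:dv}
In the setting of Theorem \ref{T:signed}, let $U:=\{v\neq0\}$, and let $\Delta d_v$ be given on $U$ by \eqref{eq:Lip}. Then
\[
\Delta d_v\in\mathbf\Delta d_v\llcorner_U,\qquad\Delta|d_v|:=\sgn(v)\,\Delta d_v\in\mathbf\Delta|d_v|\llcorner_U,
\]
and the singular part of $\Delta|d_v|$ is non-positive. Under $\MCP(K,N)$, on $U$ one has
\[
\Delta|d_v|\leq H_K(\rho_{in})\,\mm,\qquad\big[\Delta|d_v|\big]_{reg}\geq-H_K(\rho_{out})\,\mm.
\]
In particular, \eqref{eq:point} and \eqref{eq:pointbounds} hold on $X\setminus\{p\}$ in every e.n.b.\ $\MCP(K,N)$ space.
\end{corollary}

\begin{proof}
On a compact subset of $U$ the function $|d_v|$ is bounded away from zero. So \eqref{eq:dvfinite} implies \eqref{eq:finite} for $\f(r)=r$ and for $\f(r)=|r|$. Apply Proposition \ref{P:parts} and \eqref{eq:logbounds}, recalling that $d_v(a_\alpha)\geq0\geq d_v(b_\alpha)$. For the last assertion take $v=\sfd_p$, so that $b_\alpha=p$.
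\end{proof}

\begin{remark}[On the statements in \cite{CM20}]\label{R:reading}
In Theorems 1.3 and 4.14 of \cite{CM20}, the restriction of the regular part to $\{v\neq0\}$ is implicit in the disintegration. It matters when $\mm(\{v=0\})>0$, as the example $v(x)=\max\{x_1,0\}$ in $\R^2$ shows. Also, we have written \eqref{eq:signedbounds} in the form of \cite[Theorem 4.14]{CM20}. The two inequalities of \cite[Theorem 1.3]{CM20} are printed as bounds on positive and negative parts, but they must be read in this form, since their right-hand sides can be negative.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Akdemir} A. Akdemir, \emph{Monge's transport problem in synthetic Lorentzian spacetimes}, arXiv:2609.17592.

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014), 1405--1490.

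\bibitem{Aur} F. Aurenhammer, \emph{Voronoi diagrams: a survey of a fundamental geometric data structure}, ACM Comput. Surv. 23 (1991), 345--405.

\bibitem{BC13} S. Bianchini and F. Cavalletti, \emph{The Monge problem for distance cost in geodesic spaces}, Comm. Math. Phys. 318 (2013), 615--673.

\bibitem{Braun} M. Braun, \emph{Exact d'Alembertian for Lorentz distance functions}, arXiv:2408.16525.

\bibitem{Calabi} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. 25 (1958), 45--56.

\bibitem{Car} L. Caravenna, \emph{A proof of Sudakov theorem with strictly convex norms}, Math. Z. 268 (2011), 371--407.

\bibitem{Cav14} F. Cavalletti, \emph{Monge problem in metric measure spaces with Riemannian curvature-dimension condition}, Nonlinear Anal. 99 (2014), 136--151.

\bibitem{CH} F. Cavalletti and M. Huesmann, \emph{Existence and uniqueness of optimal transport maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 1367--1377.

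\bibitem{CMi21} F. Cavalletti and E. Milman, \emph{The globalization theorem for the curvature-dimension condition}, Invent. Math. 226 (2021), 1--137.

\bibitem{CM17} F. Cavalletti and A. Mondino, \emph{Optimal maps in essentially non-branching spaces}, Commun. Contemp. Math. 19 (2017), 1750007.

\bibitem{CM20} F. Cavalletti and A. Mondino, \emph{New formulas for the Laplacian of distance functions and applications}, Anal. PDE 13 (2020), 2091--2147. Statements are quoted from arXiv:1803.09687.

\bibitem{Chavel} I. Chavel, \emph{Riemannian geometry: a modern introduction}, 2nd ed., Cambridge University Press, 2006.

\bibitem{ChGr} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971), 119--128.

\bibitem{FJ} A. Figalli and N. Juillet, \emph{Absolute continuity of Wasserstein geodesics in the Heisenberg group}, J. Funct. Anal. 255 (2008), 133--141.

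\bibitem{Fremlin} D. H. Fremlin, \emph{Measure theory}, vol. 4, Torres Fremlin, 2003.

\bibitem{Gigli12} N. Gigli, \emph{Optimal maps in non branching spaces with Ricci curvature bounded from below}, Geom. Funct. Anal. 22 (2012), 990--999.

\bibitem{Gigli15} N. Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015), no. 1113.

\bibitem{Kell} M. Kell, \emph{Transport maps, non-branching sets of geodesics and measure rigidity}, Adv. Math. 320 (2017), 520--573.

\bibitem{MMU} C. Mantegazza, G. Mascellani and G. Uraltsev, \emph{On the distributional Hessian of the distance function}, Pacific J. Math. 270 (2014), 151--166.

\bibitem{Ohta} S. Ohta, \emph{On the measure contraction property of metric measure spaces}, Comment. Math. Helv. 82 (2007), 805--828.

\bibitem{RS} T. Rajala and K.-T. Sturm, \emph{Non-branching geodesics and optimal maps in strong $CD(K,\infty)$-spaces}, Calc. Var. Partial Differential Equations 50 (2014), 831--846.

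\bibitem{Rudin} W. Rudin, \emph{Real and complex analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem{Sturm} K.-T. Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math. 196 (2006), 133--177.

\end{thebibliography}

\end{document}
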